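\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A difference equation and the mirror formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth hypersurface in a smooth complex projective variety $X$,
with $Y$ and $-K_X-Y$ nef. The mirror formula computes the genus zero 1-point
Gromov-Witten invariants of $Y$ from those of $X$. We give a short proof, in
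which the Euler class defining the invariants of $Y$ is replaced by a Chern
polynomial and the variable of this polynomial is shifted. One localization on
the graph space and a comparison of leading coefficients then give the formula.
No relative invariants, sums over boundary strata, Riemann-Roch calculations
over moduli spaces, or group actions on $X$ are needed.
\end{abstract}

\maketitle

The genus zero 1-point Gromov-Witten invariants of a smooth complex projective
variety $X$ and of a smooth hypersurface $Y\subset X$ can be collected in
classes $I^X_\beta,I^Y_\beta\in H^*(X)$, indexed by curve classes $\beta$. For
$Y$ very ample and $-K_Y$ nef they are related by the mirror formula
\[
 \sum_\beta\prod_{i=0}^{Y\cdot\beta}(Y+i)\cdot I^X_\beta\,q^\beta
 =P_0\cdot\sum_\beta I^Y_\beta\,\tilde q^{\,\beta},
\]
where the factor $P_0$ and the change of variables $q\mapsto\tilde q$ can be
read off from the left hand side. This is Gathmann's form of the result
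\cite[Corollary 1.13 and Remark 1.14]{Ga2}. Our aim is a simpler proof. It
applies to any Picard number, and it only requires $Y$ to be nef instead of very
ample. The precise statement is Corollary \ref{mirror}.

Several proofs are known. Those of Givental \cite{Gi}, Lian, Liu and Yau
\cite{LLY}, and Kim \cite{K} use a torus action on the ambient space. Those by
quasimaps \cite{CK,W} use a presentation of it as a GIT quotient. For general
$X$, Lee \cite{L} follows Bertram \cite{B} in decomposing an Euler class along
the boundary strata of the graph space by MacPherson's graph construction.
Gathmann starts from his recursion for virtual classes of relative stable maps
\cite{Ga1} and sums its boundary terms. Coates and Givental \cite{CG} obtain a
much more general theorem from a Grothendieck-Riemann-Roch calculation on the
universal curve and the geometry of the Lagrangian cone; see also \cite{CCIT}.

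Each of these three approaches for general $X$ has to determine the correction
terms caused by reducible curves. The proof below never does so. It rests on two
foundational results only. One is the virtual localization formula \cite{GP},
applied to the rotation of an auxiliary $\PP^1$. The other identifies the
virtual class for $Y$.

\begin{theorem}[Kim, Kresch and Pantev \cite{KKP}]\label{kkp}
Let $Y\subset X$ be the smooth zero locus of a regular section of a vector
bundle $L$, and assume that $H^1(C,f^*L)=0$ for all genus zero stable maps
$f\colon C\to X$. Then the push-forward of $[\bar M_n(Y,\beta)]^\vir$ to
$\bar M_n(X,\beta)$ is
$c_{\mathrm{top}}(\pi_*f^*L)\cdot[\bar M_n(X,\beta)]^\vir$.
\end{theorem}

Here $\bar M_n$ denotes spaces of $n$-pointed genus zero stable maps, $\pi$ is
the universal curve, and $\bar M_n(Y,\beta)$ includes all curve classes of $Y$
that map to $\beta$.

The idea of the proof is as follows. Put $L=\OO(Y)$ and $d=Y\cdot\beta$. The
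sections of $f^*L$ vanishing at the marked point form a bundle $E$ of rank $d$.
Theorem \ref{kkp} asks for its top Chern class, but we keep its whole Chern
polynomial $\lambda^d+c_1(E)\lambda^{d-1}+\cdots+c_d(E)$. The counterpart on the
left hand side of the mirror formula is $\prod_{i=1}^d(Y+\lambda+iz)$, where $z$
is a homogenizing variable. This product is annihilated by the difference
operator
\[
 A(\lambda)\longmapsto(Y+\lambda)\,A(\lambda)-(Y+\lambda+dz)\,A(\lambda-z).
\]
The shift $\lambda\mapsto\lambda-z$ also occurs geometrically: on curves in
$X\times\PP^1$ it is the effect of tensoring $L$ with $\OO_{\PP^1}(-1)$. From
this we deduce that the first discrepancy between the two sides would be
annihilated as well, up to a polynomial in $z$. But the operator multiplies a
leading term $\lambda^m$ by $(m-d)z$. So the only coefficient that has to be
compared by hand is that of $\lambda^d$, and on both sides this coefficient just
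gives the invariants of $X$.

The ingredients have the following origins. Combining a polynomiality property
from the graph space with a uniqueness argument is Givental's strategy
\cite{Gi}. Versions that pair 1-point with 2-point invariants, as ours does,
appear in \cite{BK} and \cite{CK}. Shifting an equivariant parameter by a twist
over $\PP^1$ is the idea of the shift operators of \cite{OP,BMO}, which extend a
construction of Seidel \cite{S}. The closest work in spirit is that of Iritani
\cite{I}, who proved the mirror theorem for toric manifolds using the shift
operators of their torus action. The formula with parameter $\lambda$ (Theorem
\ref{main}) is a special case of the results of \cite{CG}, and a difference
equation of Gamma function type is used in \cite{CCIT} to derive it from quantum
Riemann-Roch. What appears to be new is that the shift of $\lambda$ and the
leading coefficient in $\lambda$ alone prove the formula for arbitrary $X$.

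The proof occupies Section \ref{sec-proof}. Section \ref{sec-examples} contains
two checks of the formula and an example concerning its hypothesis. The standard
localization computation on the graph space is recalled in the appendix.

\section{The shift and the mirror transformation}\label{sec-proof}

Let $X$ be a smooth complex projective variety, $Y\subset X$ a smooth
hypersurface, and $L=\OO(Y)$. We write $K_Y$ for the class $K_X+Y$ on $X$ and
assume that
\[
 Y\cdot\beta\ge0\quad\text{and}\quad-K_Y\cdot\beta\ge0
\]
for all effective $\beta\in H_2(X)/\text{torsion}$. The second condition is the
hypothesis ``$-K_Y$ nef'' as it is used in \cite[Lemma 1.5]{Ga2}; see also
Example \ref{ex-nef}. Let $H^*(X)$ be the algebraic part of the rational
cohomology. With $\ev$ the evaluation map to $X$ and $\psi$ the cotangent line
class, put
\[
 I^X_\beta=\ev_*\frac{[\bar M_1(X,\beta)]^\vir}{1-\psi},\qquad
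 I^Y_\beta=\ev_*\frac{[\bar M_1(Y,\beta)]^\vir}{1-\psi}
\]
for $\beta\ne0$, and $I^X_0=1$, $I^Y_0=Y$.

A \emph{series} is a formal sum $A=\sum_\beta A_\beta q^\beta$ over the
effective classes, including $0$, with $A_\beta\in H^*(X)[\lambda,z,z^{-1}]$. We
order its terms by the degree of $\beta$ with respect to a fixed ample class. A
series or a coefficient is \emph{regular} if it contains no negative power of
$z$. It is $O(z^{-k})$ if it contains only powers $z^j$ with $j\le-k$.

\begin{remark}\label{vanish}
Let $\LL$ be a line bundle on a connected nodal curve of genus zero, with degree
at least $-1$ on one component and at least $0$ on the others. Then
$H^1(\LL)=0$. This follows by induction on the number of components. If $C'$ is
an end component other than the distinguished one, then restriction to the rest
of the curve has kernel $\LL|_{C'}(-\text{node})$, which has no $H^1$.
\end{remark}

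Hence the spaces $H^0(C,f^*L(-x_1))$, where $x_1$ is the first marked point,
form a vector bundle $E$ of rank $Y\cdot\beta$ on $\bar M_n(X,\beta)$. For a
bundle $V$ of rank $r$ write $e_\lambda(V)=\sum_ic_i(V)\lambda^{r-i}$.

\begin{definition}
Define series $J^X$, $J$ and $N$ with constant term $1$ by setting, for
$\beta\ne0$,
\begin{gather*}
 J^X_\beta=\ev_*\frac{[\bar M_1(X,\beta)]^\vir}{z(z-\psi)},\qquad
 J_\beta(\lambda)=\ev_*\frac{e_\lambda(E)\cdot[\bar M_1(X,\beta)]^\vir}
                            {z(z-\psi)},\\
 N_\beta(\lambda)=\prod_{i=1}^{Y\cdot\beta}(Y+\lambda+iz)\cdot J^X_\beta.
\end{gather*}
\end{definition}

Both $J^X$ and $J$ are $1+O(z^{-2})$. Theorem \ref{kkp} applies by Remark
\ref{vanish}. Together with the exact sequence
$0\to E\to\pi_*f^*L\to\ev^*L\to0$ it shows that at $\lambda=0$, $z=1$ we have
\begin{equation}\label{special}
 Y\cdot J_\beta=I^Y_\beta,\qquad\text{while}\qquad
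 Y\cdot N_\beta=\prod_{i=0}^{Y\cdot\beta}(Y+i)\cdot I^X_\beta.
\end{equation}
So we have to compare $J$ with $N$.

Consider the graph space $\Gamma_\beta=\bar M_1(X\times\PP^1,(\beta,1))$, with
universal curve $\pi$ and universal map $(f,g)$ to $X\times\PP^1$. Let $\CC^*$
act on $\PP^1$ with tangent weights $z$ at $0$ and $-z$ at $\infty$, and
trivially on $X$ and $L$. The fixed loci on which the marked point lies over
$\infty$ are
\[
 \Gamma_{\alpha,\alpha'}=\bar M_1(X,\alpha)\times_X\bar M_2(X,\alpha'),
 \qquad\alpha+\alpha'=\beta.
\]
They parametrize curves $C_0\cup\PP^1\cup C_\infty$ such that $f$ is constant on
$\PP^1$, with $C_0$ and $C_\infty$ attached at $0$ and $\infty$ by their first
marked points. We write $\psi,E$ for the first cotangent class and the bundle
above on the first factor, and $\psi',E'$ for those on the second. If $\alpha$
or $\alpha'$ is zero, then the corresponding curve is absent, the factor is $X$,
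and its bundle is zero. The virtual class of $\Gamma_{\alpha,\alpha'}$ is the
Gysin pull-back, along the diagonal of $X$, of the product of the virtual
classes.

\begin{lemma}\label{loc}
For every equivariant class $\omega$ on $\Gamma_\beta$ with coefficients in
$\QQ[\lambda]$, the sum
\[
 \sum_{\alpha+\alpha'=\beta}\ev_*
 \frac{\omega\cdot[\Gamma_{\alpha,\alpha'}]^\vir}{z(z-\psi)\,(-z-\psi')}
 \quad\in H^*(X)[\lambda,z,z^{-1}]
\]
is regular. The factor $z(z-\psi)$ is to be omitted if $\alpha=0$, and the
factor $-z-\psi'$ if $\alpha'=0$.
\end{lemma}

This is the usual localization formula on the graph space; see Appendix
\ref{sec-loc}. To record the contribution of $C_\infty$, define an operator
$T=\sum_\beta T_\beta q^\beta$ on series by $T_0=\mathrm{id}$ and
\[
 T_\beta(a)=\ev_{2*}
 \frac{\ev_1^*a\cdot e_\lambda(E)\cdot[\bar M_2(X,\beta)]^\vir}{-z-\psi_1}
 \qquad(\beta\ne0,\ a\in H^*(X)),
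\]
extended linearly in $\lambda$, $z^{\pm1}$ and $q$. We will never need to
evaluate it. The next lemma contains all the geometry of the proof.

\begin{lemma}\label{shift}
For every $p\in H^2(X)$, the operator $T$ takes each of
\[
 \sum_\beta(Y+\lambda)J_\beta(\lambda)\,q^\beta,\qquad
 \sum_\beta J_\beta(\lambda-z)\,q^\beta,\qquad
 \sum_\beta\bigl(p+(p\cdot\beta)z\bigr)J_\beta(\lambda-z)\,q^\beta
\]
to a regular series.
\end{lemma}

\begin{proof}
The equivariant class $[0]$ on $\PP^1$ restricts to $z$ at $0$ and vanishes at
$\infty$. So the ideal sheaf $\OO(-[0])$ has weight $-z$ at $0$ and weight zero
at $\infty$. On $\Gamma_\beta$ put
\[
 V=\pi_*f^*L,\qquad W=\pi_*\bigl(f^*L\otimes g^*\OO(-[0])\bigr),\qquad
 \kappa=\pi_*\bigl(f^*p\cdot g^*[0]\bigr).
\]
By Remark \ref{vanish}, $V$ and $W$ are equivariant vector bundles whose
formation commutes with base change. The class $\kappa$ also commutes with base
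change, since $\pi$ is flat and proper.

Let us restrict to $\Gamma_{\alpha,\alpha'}$, pulling back classes from $X$ by
the constant value of $f$ on $\PP^1$. For either of the two line bundles $\LL$
that define $V$ and $W$ there is an exact sequence
\[
 0\to H^0(\LL|_{C_0}(-\text{node}))\oplus H^0(\LL|_{C_\infty}(-\text{node}))
 \to H^0(\LL)\to H^0(\LL|_{\PP^1})\to0.
\]
For $V$ the first term is $E\oplus E'$ and the last is $L$. For $W$ the summand
$E$ acquires the weight $-z$, and the last term vanishes because $\LL|_{\PP^1}$
has degree $-1$. Therefore
\[
 e_\lambda(V)=(Y+\lambda)\,e_\lambda(E)\,e_\lambda(E'),\qquad
 e_\lambda(W)=e_{\lambda-z}(E)\,e_\lambda(E').
\]
The pieces $C_0$, $\PP^1$ and $C_\infty$ contribute $(p\cdot\alpha)z$, $p$ and
$0$ to $\kappa$, so that $\kappa=p+(p\cdot\alpha)z$.

Now apply Lemma \ref{loc} to $\omega=e_\lambda(V)$, $e_\lambda(W)$ and
$\kappa\,e_\lambda(W)$. Pushing forward from the first factor of
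$\Gamma_{\alpha,\alpha'}$ and then from the second, we find that the summand for
$(\alpha,\alpha')$ is $T_{\alpha'}$ applied to the $q^\alpha$-coefficient of the
first, second and third series, respectively.
\end{proof}

The rest is algebra. Let $\theta$ be the derivation with
$\theta q^\beta=(Y\cdot\beta)q^\beta$, and define
\[
 DA=(Y+\lambda)\,A(\lambda)-(Y+\lambda+z\theta)\,A(\lambda-z)
\]
for any series $A$. Then
\begin{equation}\label{dn}
 DN=0,
\end{equation}
because both terms have $q^\beta$-coefficient
$\prod_{i=0}^{Y\cdot\beta}(Y+\lambda+iz)\cdot J^X_\beta$.

\begin{lemma}\label{leading}
Let $A\in H^*(X)[\lambda,z^{-1}]$ be $O(z^{-2})$ and of degree less than $d$ in
$\lambda$. If $(Y+\lambda)A(\lambda)-(Y+\lambda+dz)A(\lambda-z)$ is regular,
then $A=0$.
\end{lemma}

\begin{proof}
Otherwise let $a\lambda^m$ be the leading term of $A$ in $\lambda$. The given
expression equals
\[
 (Y+\lambda)\bigl(A(\lambda)-A(\lambda-z)\bigr)-dz\,A(\lambda-z),
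\]
so its $\lambda^m$-coefficient is $(m-d)za$. This is nonzero and $O(z^{-1})$,
hence not regular.
\end{proof}

Next we read off the mirror transformation. Give $\lambda$ and $z$ degree one,
and grade $H^*(X)$ by complex codimension. Since $\bar M_1(X,\beta)$ has virtual
dimension $\dim X-2-K_X\cdot\beta$, the class $J^X_\beta$ is homogeneous of
degree $K_X\cdot\beta$. So $N_\beta$ is homogeneous of degree
$K_Y\cdot\beta\le0$. This gives $N$ the shape required in the following
definition, and it is our only use of the hypothesis on $K_Y$.

\begin{definition}\label{def-map}
Define power series $F,c,h$ in $q$ with coefficients in $\QQ$, and $G$ with
coefficients in $H^2(X)$, by
\[
 N=F\cdot\Bigl(1+\frac\tau z\Bigr)+O(z^{-2}),\qquad\tau=c+G+h\lambda.
\]
Thus $F$ has constant term $1$ and $\tau$ has constant term $0$. Put
$\tilde q^{\,\beta}=q^\beta e^{G\cdot\beta}$ and
\[
 \tilde J(\lambda)=F\,e^{\tau/z}\sum_\beta J_\beta(\lambda)\,\tilde q^{\,\beta}.
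\]
\end{definition}

\begin{theorem}\label{main}
We have $N=\tilde J$.
\end{theorem}

\begin{proof}
Let $\Delta=\tilde J-N$. By the choice of $F$ and $\tau$ we have
$\Delta=O(z^{-2})$.

\emph{Step 1: $\Delta_\beta$ has degree less than $Y\cdot\beta$ in $\lambda$.}
Replace every $q^\beta$ by $\lambda^{-Y\cdot\beta}q^\beta$ and let
$\lambda\to\infty$ in each coefficient. Both $N$ and $J$ tend to $J^X$, because
$\prod_{i=1}^{Y\cdot\beta}(Y+\lambda+iz)$ and $e_\lambda(E)$ are monic of degree
$Y\cdot\beta$. As $J^X=1+O(z^{-2})$, it follows that $F\to1$ and $\tau\to0$, and
in particular $G\to0$. Hence $\tilde J\to J^X$ too. So $\Delta\to0$, which is
the claim.

\emph{Step 2: the first nonzero coefficient of $\Delta$ contradicts Lemma
\ref{leading}.}
Put $p=Y+\theta G$. Then
$\theta\tilde q^{\,\beta}=(p\cdot\beta)\tilde q^{\,\beta}$, and the substitution
$\lambda\mapsto\lambda-z$ multiplies $e^{\tau/z}$ by $e^{-h}$. The product rule
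therefore gives
\begin{align*}
 F^{-1}e^{-\tau/z}D\tilde J
 &=\sum_\beta(Y+\lambda)J_\beta(\lambda)\,\tilde q^{\,\beta}\\
 &\qquad-e^{-h}\sum_\beta\bigl(s+p+(p\cdot\beta)z\bigr)
   J_\beta(\lambda-z)\,\tilde q^{\,\beta},
\end{align*}
where $s=\lambda+\theta c+(\lambda-z)\,\theta h+z\,\theta\log F$ lies in
$\QQ[\lambda,z][[q]]$. Expand $p$ in a basis of $H^2(X)$. The right hand side
then becomes a $\QQ[\lambda,z][[q]]$-linear combination of the series of Lemma
\ref{shift}, written in the variables $\tilde q$. The substitution
$q^\beta\mapsto\tilde q^{\,\beta}$ is a ring homomorphism not involving $z$, so
that lemma remains true in these variables, with
$\tilde T=\sum_\beta T_\beta\tilde q^{\,\beta}$ in place of $T$. Since
$D\tilde J=D\Delta$ by \eqref{dn}, we conclude that
\[
 \tilde T\bigl(F^{-1}e^{-\tau/z}D\Delta\bigr)\quad\text{is regular.}
\]
Suppose that $\Delta\ne0$, and take $\beta$ of least degree with
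$\Delta_\beta\ne0$. The operator $\tilde TF^{-1}e^{-\tau/z}$ is the identity
plus terms of positive degree in $q$. With $d=Y\cdot\beta$, the
$q^\beta$-coefficient of the regular series above is thus
\[
 (Y+\lambda)\Delta_\beta(\lambda)-(Y+\lambda+dz)\Delta_\beta(\lambda-z).
\]
By Step 1 and Lemma \ref{leading} we get $\Delta_\beta=0$, a contradiction.
\end{proof}

\begin{corollary}[Mirror formula]\label{mirror}
Let $Y$ be a smooth hypersurface in a smooth complex projective variety $X$,
with $Y$ and $-K_Y=-K_X-Y$ nef on $X$. Let $a_\beta\in\QQ$ and
$b_\beta\in H^2(X)$ be the components of
$\prod_{i=1}^{Y\cdot\beta}(Y+i)\cdot I^X_\beta$ of codimension $0$ and $1$, and
put
\[
 F=\sum_{K_Y\cdot\beta=0}a_\beta q^\beta,\qquad
 G=\frac1F\sum_{K_Y\cdot\beta=0}b_\beta q^\beta,\qquad
 c=\frac1F\sum_{K_Y\cdot\beta=-1}a_\beta q^\beta.
\]
Then, with $P_0=Fe^{c+G}$ and $\tilde q^{\,\beta}=q^\beta e^{G\cdot\beta}$,
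\begin{equation}\label{formula}
 \sum_\beta\prod_{i=0}^{Y\cdot\beta}(Y+i)\cdot I^X_\beta\,q^\beta
 =P_0\cdot\sum_\beta I^Y_\beta\,\tilde q^{\,\beta}.
\end{equation}
\end{corollary}

\begin{proof}
By the homogeneity of $N_\beta$, these $F$, $G$, $c$ are those of Definition
\ref{def-map}. Set $\lambda=0$ and $z=1$ in Theorem \ref{main}, multiply by $Y$,
and use \eqref{special}.
\end{proof}

\begin{remark}
If $Y$ spans $H^2(X)$, write $q^{Y\cdot\beta}$ for $q^\beta$ and define $P_1$ by
$G=(P_1/P_0)\,Y$, with $P_1/P_0$ a scalar series. Then
$\tilde q=q\exp(P_1/P_0)$, which is the notation of
\cite[Corollary 1.13]{Ga2}. In general, the coordinates of $G$ in a basis of
$H^2(X)$ play the role of the $P_i/P_0$ of \cite[Remark 1.14]{Ga2}.

Gathmann introduces his coefficients by way of relative invariants, and in his
application to the quintic he recovers them from the left hand side of
\eqref{formula}. Our argument gives them directly in the second form; it does
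not rederive their expression by relative invariants. The coefficients are the
same, because the formula itself determines them. To see this, give $q^\beta$
degree $-K_Y\cdot\beta$. Consider any identity of the form \eqref{formula} in
which $F$ has degree $0$ and $c+G$ has degree $1$, as is also the case in
\cite{Ga2}. For $\beta\ne0$ all terms of $I^Y_\beta q^\beta$ have degree at
least $3$. So the parts of degree $1$ and $2$ of the left hand side are $FY$ and
$F(c+G)Y$. This determines $F$, $c$ and $GY$. For ample $Y$ it determines $G$ if
$\dim X\ge3$ (by the hard Lefschetz theorem), or if $\dim X=2$ and $Y$ spans
$H^2(X)$.
\end{remark}

\section{Examples}\label{sec-examples}

\begin{example}[Two points on a line]
Here Theorem \ref{main} can be checked by hand in degree one. Let $X=\PP^1$ with
point class $H$, and let $Y=2H$. Then $\bar M_1(X,1)=\PP^1$ and $\psi=-2H$. The
bundle $E$ is the kernel of $\OO^3\to\OO(2)$, so
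$e_\lambda(E)=\lambda^2-2H\lambda$. Expanding gives
\[
 N_1=\frac{(2H+\lambda+z)(2H+\lambda+2z)}{z(z+2H)}
 =2+\frac{2H+3\lambda}{z}+\frac{\lambda^2-2H\lambda}{z(z+2H)}.
\]
The three terms are the $q$-coefficients of $F$, $\tau/z$ and $J$, as predicted.
\end{example}

\begin{example}[The quintic threefold]
Let $X=\PP^4$ with hyperplane class $H$, and let $Y=5H$. We have
$I^X_d=\prod_{i=1}^d(H+i)^{-5}$ by \cite{Gi}, and $I^Y_d\equiv d\,n_dH^3$ modulo
$H^4$, where $n_d$ is the degree $d$ Gromov-Witten invariant of $Y$. Write
\[
 \sum_{d\ge0}\frac{\prod_{i=1}^{5d}(5H+i)}{\prod_{i=1}^d(H+i)^5}\,q^d
 =F+F_1H+F_2H^2+\cdots.
\]
Then $c=0$ and $G=(F_1/F)H$. The $H^3$-coefficient of \eqref{formula} reads
\[
 \sum_{d>0}d\,n_d\,q^de^{dF_1/F}=5\Bigl(\frac{F_2}F-\frac{F_1^2}{2F^2}\Bigr),
\]
in agreement with \cite[Example 2.1]{Ga2}. The $q$-coefficient of the
hypergeometric series is $120+770H+575H^2+\cdots$, so $n_1=2875$.
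\end{example}

\begin{example}[The meaning of the nef condition]\label{ex-nef}
If $Y$ is ample, has positive dimension and spans $H^2(X)$, then $-K_X-Y$ is nef
on $X$ exactly when it is nef on $Y$. For higher Picard number the condition has
to be imposed on $X$, as in the proof in \cite{Ga2} and in ours. Indeed, let $Y$
be a general hypersurface of class $3H_1+H_2$ in $\PP^1\times\PP^2$. It is very
ample and isomorphic to the del Pezzo surface $\mathbb F_1$. For the
indecomposable class $\beta=[\PP^1\times\mathrm{pt}]$ we have
$(K_X+Y)\cdot\beta=1$, $I^X_\beta=1-2H_1$ and $I^Y_\beta=0$. The
$q^\beta$-coefficient on the left of \eqref{formula} has codimension $3$ part
$6Y^3-22H_1Y^2$, which has degree $32$. On the right this part is zero for any
scalar series $F,c$ and divisor-valued series $G$ with constant terms $1,0,0$.
\end{example}

\appendix

\section{Proof of the localization lemma}\label{sec-loc}

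We recall the standard computation behind Lemma \ref{loc}; compare
\cite{Gi,BK,CK}. Suppose that $\CC^*$ acts on a smooth projective variety, and
let $\bar M$ be a space of stable maps to it. The theorem of Graber and
Pandharipande \cite{GP} states that, after inverting $z$,
\[
 [\bar M]^\vir=\sum_Z\iota_{Z*}\frac{[Z]^\vir}{e(\mathcal N_Z)}
\]
in the equivariant Chow group. The sum is over the fixed loci
$\iota_Z\colon Z\to\bar M$. The class $[Z]^\vir$ and the virtual normal bundle
$\mathcal N_Z$ come from the fixed and the moving part of the obstruction
theory.

\begin{proof}[Proof of Lemma \ref{loc}]
Let $\ev\colon\Gamma_\beta\to X$ and $u\colon\Gamma_\beta\to\PP^1$ be the two
components of the evaluation map. Since $\ev$ is proper and the action on $X$ is
trivial, the equivariant class
\[
 \ev_*\bigl(\omega\cdot u^*[\infty]\cdot[\Gamma_\beta]^\vir\bigr)
\]
lies in $H^*(X)[\lambda,z]$. We show that it equals the sum in the lemma.

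A stable map in $\Gamma_\beta$ has one component that $g$ maps isomorphically to
$\PP^1$, and $g$ contracts the others. The map is fixed exactly when $f$ is
constant on this component and all its special points lie at $0$ or $\infty$.
The class $u^*[\infty]$ vanishes on the fixed loci with the marked point over
$0$. The remaining loci are the $\Gamma_{\alpha,\alpha'}$, on which it restricts
to $-z$.

On $\Gamma_{\alpha,\alpha'}$ the obstruction theory has three constituents.
\begin{itemize}
\item The groups $H^i(C,f^*T_X)$, and the deformations and automorphisms of the
pointed curves $C_0$ and $C_\infty$, have weight zero. By the normalization
sequence they form the obstruction theory of the fibre product over $X$, and so
give the virtual class described in Section \ref{sec-proof}.
\item The space $H^0(C,g^*T_{\PP^1})=H^0(\PP^1,T_{\PP^1})$ has weights
$z,0,-z$, and the corresponding $H^1$ vanishes. The vector fields vanishing at
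the special points of $\PP^1$ cancel against the infinitesimal automorphisms of
this component. This leaves the weight $-z$, and also the weight $z$ if
$\alpha\ne0$.
\item Smoothing the node at $0$ contributes $z-\psi$ if $\alpha\ne0$. Smoothing
the node at $\infty$ contributes $-z-\psi'$ if $\alpha'\ne0$.
\end{itemize}
Thus $e(\mathcal N)=z(z-\psi)\cdot(-z)(-z-\psi')$, with the omissions stated in
the lemma. The factor $-z$ cancels against $u^*[\infty]$, and the localization
formula gives the required sum.
\end{proof}

\begin{thebibliography}{CCIT}

\bibitem[B]{B} A. Bertram, \emph{Another way to enumerate rational curves with
torus actions}, Invent.\ Math.\ \textbf{142} (2000), 487--512.

\bibitem[BK]{BK} A. Bertram, H. Kley, \emph{New recursions for genus-zero
Gromov-Witten invariants}, Topology \textbf{44} (2005), 1--24.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum
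cohomology of the Springer resolution}, Adv.\ Math.\ \textbf{227} (2011),
421--458.

\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng,
\emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math.\ J.
\textbf{147} (2009), 377--438.

\bibitem[CG]{CG} T. Coates, A. Givental, \emph{Quantum Riemann-Roch, Lefschetz
and Serre}, Ann.\ of Math.\ \textbf{165} (2007), 15--53.

\bibitem[CK]{CK} I. Ciocan-Fontanine, B. Kim, \emph{Wall-crossing in genus zero
quasimap theory and mirror maps}, Algebr.\ Geom.\ \textbf{1} (2014), 400--448.

\bibitem[Ga1]{Ga1} A. Gathmann, \emph{Absolute and relative Gromov-Witten
invariants of very ample hypersurfaces}, Duke Math.\ J. \textbf{115} (2002),
171--203.

\bibitem[Ga2]{Ga2} A. Gathmann, \emph{Relative Gromov-Witten invariants and the
mirror formula}, Math.\ Ann.\ \textbf{325} (2003), 393--412. Numbering as in
arXiv:math/0009190.

\bibitem[Gi]{Gi} A. Givental, \emph{Equivariant Gromov-Witten invariants},
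Internat.\ Math.\ Res.\ Notices (1996), no.\ 13, 613--663.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual
classes}, Invent.\ Math.\ \textbf{135} (1999), 487--518.

\bibitem[I]{I} H. Iritani, \emph{Shift operators and toric mirror theorem},
Geom.\ Topol.\ \textbf{21} (2017), 315--343.

\bibitem[K]{K} B. Kim, \emph{Quantum hyperplane section theorem for homogeneous
spaces}, Acta Math.\ \textbf{183} (1999), 71--99.

\bibitem[KKP]{KKP} B. Kim, A. Kresch, T. Pantev, \emph{Functoriality in
intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl.\
Algebra \textbf{179} (2003), 127--136.

\bibitem[L]{L} Y.-P. Lee, \emph{Quantum Lefschetz hyperplane theorem},
Invent.\ Math.\ \textbf{145} (2001), 121--149.

\bibitem[LLY]{LLY} B. Lian, K. Liu, S.-T. Yau, \emph{Mirror principle I}, Asian
J. Math.\ \textbf{1} (1997), 729--763.

\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, \emph{The quantum differential
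equation of the Hilbert scheme of points in the plane}, Transform.\ Groups
\textbf{15} (2010), 965--982.

\bibitem[S]{S} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings}, Geom.\ Funct.\ Anal.\ \textbf{7} (1997),
1046--1095.

\bibitem[W]{W} J. Wang, \emph{A mirror theorem for Gromov-Witten theory without
convexity}, arXiv:1910.14440.

\end{thebibliography}
\end{document}
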